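\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Em}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mO}{\mathcal O}
\newcommand{\one}{\mathbf 1}

\title{\textbf{The ideal-fluid limit of hydrodynamic transport\\ in two dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

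\begin{document}
\maketitle

\begin{abstract}
When the mean free path of an electron fluid is much shorter than the scale of a strong disorder potential, current is forced into thin channels along percolating level lines. Andreev, Kivelson and Spivak predicted that the resistivity in two dimensions is then of order $\sqrt{\eta/\sigma_Q}$, where $\eta$ is the viscosity and $\sigma_Q$ the intrinsic conductivity. For a Fermi liquid this is linear in temperature. Hui, Pozderac and Skinner later argued that the fractal shape of the channels changes the power of temperature to $10/3$ in random media.

We prove the first prediction, and disprove the second, for potentials that smoothly interpolate independent values on the triangular lattice. We determine the whole homogenized thermoelectric tensor up to constants. If $\eps$ is the Knudsen number, the Lorenz ratio of a Dirac fluid is of order $\eps^{-3/8}$ at charge neutrality and $\eps^{3/8}$ away from it. In periodic media the exponent is $2/3$. We also find a duality between currents and potentials. It shows that the Andreev--Kivelson--Spivak value is a lower bound in every isotropic ergodic medium with uniformly non-degenerate critical points, and is attained in all such media when the cooling length is finite.
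\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Hydrodynamic transport}

In a two-dimensional conductor dominated by electron--electron collisions, the linear response to electric and thermal gradients is described by
\begin{equation}\label{eq:syst}
\begin{aligned}
 &J=-\sigma_Q(\nabla\psi)a^Ta+vb,\qquad \nabla\cdot J=0,\\
 &(\nabla\psi)b^T-\eta\Delta v-\zeta\nabla(\nabla\cdot v)=0.
\end{aligned}
\end{equation}
The unknowns are the velocity $v$ and the pair $\psi=(\mu,T)$ of perturbations of the chemical potential and temperature. The columns $J_1,J_2$ of $J$ are the charge and heat currents. The row vector $b=(n,s)$ contains the charge and entropy densities, which are functions of an inhomogeneous background chemical potential $\gamma(x)$. For the Dirac fluid in graphene $a=(-1,\gamma)$ \cite{lucas2016}. For a Galilean fluid $a=(0,1)$, and $\sigma_Q$ is then the intrinsic thermal conductivity divided by the temperature \cite{AKS}. We take the correlation length of $\gamma$ as the unit of length.

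Bal, Lucas and Luskin \cite{BLL} built a homogenization theory for \eqref{eq:syst} on the principle of least dissipation \cite{lucas2015,LH}. They proved convergence to a diffusion system in periodic media, and existence of an effective tensor $\bar\fa$ in ergodic media. The measured coefficients are given by
\begin{equation}\label{eq:coefs}
 \bar\fa^{-1}=\begin{pmatrix}\sigma&\alpha\\ \tilde\alpha&\tilde\kappa\end{pmatrix},\qquad \rho=\sigma^{-1},\qquad \kappa=\tilde\kappa-\tilde\alpha\sigma^{-1}\alpha .
\end{equation}
One of their motivations was to learn how far the Lorenz ratio $\mathcal L=\operatorname{tr}\kappa/\operatorname{tr}\sigma$ can depart from its Wiedemann--Franz value.

For weak disorder, these coefficients are known from perturbation theory \cite{AKS,lucas2016,LLA}. We are concerned with disorder of fixed amplitude. Set
\[
 \eps=\sqrt{\eta\sigma_Q},\qquad \rho_*=\sqrt{\eta/\sigma_Q}.
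\]
Both $\eta$ and $\sigma_Q$ are proportional to the mean free path, so $\eps$ is a Knudsen number. The ideal-fluid limit $\eps\to0$ is thus the regime in which \eqref{eq:syst} is derived. It is singular. An ideal flow preserves $s/n$ and must follow the level lines of $\gamma$, and in a typical planar medium these lines are closed loops, which become large only near one percolation level $\gamma_0$.

Andreev, Kivelson and Spivak \cite{AKS} balanced the viscous and thermal losses in a channel around this level, and predicted for random media that
\begin{equation}\label{eq:AKS}
 \rho\asymp\rho_* .
\end{equation}
Hui, Pozderac and Skinner \cite{HPS} confirmed \eqref{eq:AKS} numerically for periodic media, and noted that it makes the resistivity of a Fermi liquid linear in the temperature $T_0$. For random media they pointed out that narrow channels are long and tortuous, and they obtained instead
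\begin{equation}\label{eq:HPS}
 \rho\asymp\rho_*\eps^{-7/9},
\end{equation}
which is proportional to $T_0^{10/3}$. Both arguments are heuristic. We know of no rigorous result on the order of $\bar\fa$ in this limit.

\subsection{The ideal-fluid limit}

Our main result, Theorem \ref{thm:random}, concerns media that smoothly interpolate independent values on the triangular lattice. It states that, as quadratic forms,
\begin{equation}\label{eq:main}
 \bar\fa^{-1}\asymp\rho_*^{-1}\big(b_0^Tb_0+\delta^2a_0^Ta_0\big),\qquad \delta=\eps^{3/16},
\end{equation}
where the subscript $0$ denotes the value at the percolation level. Hence \eqref{eq:AKS} holds when $n_0\ne0$, and \eqref{eq:HPS} is false. For the Dirac fluid we get
\begin{equation}\label{eq:lorenz}
 \mathcal L\asymp\frac{\delta^2}{(n_0^2+\delta^2)^2},
\end{equation}
uniformly across the neutrality point. This is the line shape used to fit the measurements in \cite{crossno}, here with its height and width determined by the disorder alone rather than by a relaxation time. For periodic media with a cellular level set, the same formulas hold with $\delta=\eps^{1/3}$ (Theorem \ref{thm:per}).

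The percolation exponents drop out of $\rho$ for the following reason. A channel of width $\delta$ and length $L$ has viscous resistance $\eta L/\delta^3$. Heat has to be conducted only where the flow changes its distribution among the level lines. This change can be spread over the whole length of the channel, at a cost $\delta^3/(\sigma_QL)$. The product of the two terms depends neither on $\delta$ nor on $L$. The estimate in \cite{HPS} lets the flow vary on the unit scale, which makes the thermal term proportional to $L$.

Behind this cancellation is a duality, in the spirit of Keller and Dykhne \cite{keller,dykhne}, that exchanges the pressure with the stream function and viscous with thermal losses. Section \ref{sec:dual} uses it to treat media with arbitrary correlations. For isotropic media with uniformly non-degenerate critical points, and $n$ bounded away from zero, Theorem \ref{thm:dual} gives $\rho\gtrsim\rho_*$. It gives $\rho\asymp\rho_*$ if the fluid can also lose heat to the lattice over any fixed length.

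Section \ref{sec:chan} constructs trial currents and trial potentials from a coordinate along the channels. Section \ref{sec:rand} constructs that coordinate in random media, and Section \ref{sec:coef} draws the physical consequences. Boundary-layer trial functions go back to work on advection--diffusion \cite{childress,FP}, and the picture of a network of near-critical channels is reviewed in \cite{isichenko}. Our percolation arguments rest on Kesten's theory \cite{kesten,nolin,GPS} and on the arm estimates of \cite{SW,DGLZ}. We do not compute the constants in \eqref{eq:main}, and Gaussian potentials are not covered.

\section{Variational setting}\label{sec:var}

We write $\gamma=\gamma_0+h(x)$, where $h$ is a stationary ergodic random function on $\Rm^2$, uniformly bounded together with its first two derivatives. Periodic and lattice models are included by choosing the origin at random in a cell. We write $\aver{\cdot}$ for the expectation of a stationary field, and $\|g\|^2=\aver{|g|^2}$.

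We regard $a$ and $b$ as smooth functions of the level $t=\gamma-\gamma_0$. We assume that $\gamma$ stays in the interior of a fixed compact interval on which
\begin{equation}\label{eq:nondeg}
 \det(a,b)\neq0,\qquad \det(b,b')\ne0 .
\end{equation}
The second condition says that $s/n$ really varies with $\gamma$. Both conditions hold for the Dirac fluid. Indeed, its pressure $P(\mu,T)$ is positive and homogeneous of degree three, with positive definite Hessian, and Euler's identity gives $s+\gamma n=3P$ and $sn'-ns'=\frac12\det\nabla^2P$ at unit temperature.

We also assume $\eps\le1$ and $0\le\zeta\lesssim\eta$. The constants implied by $\lesssim$ and $\asymp$ may depend on $a$, $b$, the law of $h$ and the bound on $\zeta/\eta$. They do not depend on $\eta$, $\sigma_Q$ or $\gamma_0$.

\subsection{The effective tensor}
Let $(w,u)$ be the basis dual to $(a,b)$, so that $wa^T=ub^T=1$ and $wb^T=ua^T=0$. Every current decomposes as
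\[
 J=vb+qa,\qquad v=Ju^T,\quad q=Jw^T .
\]
Its dissipation is
\[
 \fa(J,J)=\aver{\sigma_Q^{-1}|q|^2+\eta|\nabla v|^2+\zeta|\nabla\cdot v|^2}\asymp\rho_*\mE(J),\qquad \mE(J)=\eps\|\nabla v\|^2+\eps^{-1}\|q\|^2 .
\]
Since $\aver{\det\nabla v}=0$, the same form results from the symmetric traceless viscous stress used in \cite{AKS,HPS}. With $(p,c)=\operatorname{tr}(p^Tc)$, the effective tensor is defined by
\begin{equation}\label{eq:abar}
 (c,\bar\fa c)=\inf\big\{\fa(J,J):\ J\text{ stationary},\ \|J\|<\infty,\ \nabla\cdot J=0,\ \aver J=c\big\}.
\end{equation}
This is the large-volume limit of the Dirichlet problems in \cite{BLL}, by the usual comparison. In one direction, tile the plane with near-minimizers and average over shifts. In the other, cut off the sublinear stream function of $J-c$. We use only \eqref{eq:abar}.

The resistivity is given by $c_1\cdot\rho c_1=\inf_{c_2}(c,\bar\fa c)$, where $c_1,c_2$ are the columns of $c$. We shall also allow for cooling by the lattice, which replaces the conservation of heat by $\nabla\cdot J_2=-\sigma_Q\lambda^{-2}T$. Here $\lambda$ is the cooling length. The corresponding resistivity is
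\[
 c_1\cdot\rho_\lambda c_1=\inf\big\{\fa(J,J)+\lambda^2\sigma_Q^{-1}\|\nabla\cdot J_2\|^2:\ \nabla\cdot J_1=0,\ \aver{J_1}=c_1\big\}.
\]
It is nondecreasing in $\lambda$, and $\rho_\infty=\rho$.

\subsection{Control of the velocity}
For $\nu>0$, let $\mO_\nu$ be the set of points $x$ such that $\int_{B(x,1/\nu)}|e\cdot\nabla h|^2\ge\nu$ for all unit vectors $e$. The following is a local form of the coercivity estimate of \cite{BLL}.

\begin{lemma}\label{lem:poinc}
For fixed $\nu$ and every stationary current,
$\|v\one_{\mO_\nu}\|\lesssim\|\nabla v\|+\|q\|+\|\nabla\cdot J\|$.
\end{lemma}
\begin{proof}
Let $x\in\mO_\nu$ and $B=B(x,2/\nu)$. Write the mean of $v$ over $B$ as $|\bar v|e$ with $|e|=1$. Let $\chi\geq0$ be a cutoff supported in $B$ and equal to $1$ on $B(x,1/\nu)$. Test the divergence of
\[
 J_j=\bar vb_j+(v-\bar v)b_j+qa_j
\]
against $\chi\,e\cdot\nabla b_j$, and sum over $j=1,2$. The first term gives $|\bar v|\int\chi|b'|^2|e\cdot\nabla h|^2\gtrsim|\bar v|$. By the Poincar\'e inequality, the other terms are bounded by the $L^2(B)$ norms of $\nabla v$, $q$ and $\nabla\cdot J$. These norms therefore control $v$ in $L^2(B)$. Cover $\mO_\nu$ by such discs with bounded overlap and average.
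\end{proof}

\section{Duality and bounds on the resistivity}\label{sec:dual}

In this section only, $n$ is bounded away from zero, and $S(x)=s/n$ is the entropy per unit charge. We call $h$ \emph{uniformly Morse} if its first five derivatives are uniformly bounded and $|\nabla h|+|\det\nabla^2h|\gtrsim1$. Any $C^5$-small stationary perturbation of a smooth periodic Morse function is an example, whatever its correlations.

\begin{theorem}\label{thm:dual}
\begin{enumerate}
\item[(i)] For every $h$ and $1\le\lambda<\infty$, we have $\det\rho_\lambda\lesssim\lambda^2\rho_*^2$. If $h$ is periodic, then $\det\rho\lesssim\rho_*^2$.
\item[(ii)] If $h$ is uniformly Morse, then $\det\rho_\lambda\gtrsim\rho_*^2$ for all $1\le\lambda\le\infty$.
\end{enumerate}
\end{theorem}

If the law of $h$ is invariant under a rotation of order at least three, then $\rho_\lambda$ is a scalar and these are bounds on $\rho_\lambda$ itself.

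\subsection{Two dual problems}
Let $\mH^k$ be the space of stationary fields with norm $\|g\|_k=\|(1-\Delta)^{k/2}g\|$. Then
\begin{equation}\label{eq:Hminus}
 \|g\|_{-1}^2=\min_{q'}\big(\|q'\|^2+\|g+\nabla\cdot q'\|^2\big),
\end{equation}
with minimizer $q'=\nabla(1-\Delta)^{-1}g$. Multiplication by a bounded Lipschitz field is bounded on $\mH^{\pm1}$. The orthogonal projection $\Pi$ onto curl-free fields of mean zero is a contraction on each $\mH^k$.

Write $A^\perp=(-A_2,A_1)$ and $A\wedge B=A^\perp\cdot B$. For $e\in\Rm^2$ we define
\begin{align*}
 Q(e)&=\inf N(A),& N(A)&=\eps\|A\|_1^2+\eps^{-1}\|A\wedge\nabla S\|_{-1}^2,\\
 Q'(e)&=\inf N'(B,T),& N'(B,T)&=\eps\|T\|_1^2+\eps^{-1}\|B-T\nabla S\|_{-1}^2 .
\end{align*}
The infima run over $T\in\mH^1$ and over curl-free fields $A\in\mH^1$ and $B\in\mH^{-1}$ with mean $e$. Physically, $A$ is the gradient of the stream function and $B$ is the pressure gradient per unit charge. The quadratic form $Q$ is positive definite, since $Q(e)\geq\eps|e|^2$.

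\begin{lemma}\label{lem:Q}
We have $Q'=Q/\det Q$ and $e^\perp\cdot\rho_1e^\perp\lesssim\rho_*Q(e)$. If $h$ is uniformly Morse, then $e^\perp\cdot\rho_1e^\perp\asymp\rho_*Q(e)$.
\end{lemma}
\begin{proof}
For curl-free $A$ and $B$,
\[
 \aver A\wedge\aver B=\aver{A\wedge B}=\aver{A\wedge(B-T\nabla S)}+\aver{T\,A\wedge\nabla S}\le N(A)^{1/2}N'(B,T)^{1/2}.
\]
Hence $Q'(e)\ge\sup_{e'}(e'\wedge e)^2/Q(e')=Q(e)/\det Q$.

For the converse, let $A$ represent the linear form $A'\mapsto\aver{A'}\wedge e$ on curl-free fields, for the inner product $N$. Then $N(A)$ equals the above supremum. Put
\[
 T=\eps^{-1}(1-\Delta)^{-1}(A\wedge\nabla S),\qquad B=T\nabla S+\eps(1-\Delta)A^\perp .
\]
The equation for $A$ reads $\aver{A'\wedge B}=\aver{A'}\wedge e$ for all curl-free $A'$. So $B$ is curl-free with mean $e$. Since $N'(B,T)=N(A)$, the identity follows.

For any current, let $q'=J_2-SJ_1$. Then $|q'|\asymp|q|$ and $v=J_1/n+u_2q'$. If $J_1=A^\perp$ with $A$ curl-free, then
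\begin{equation}\label{eq:divJ2}
 \nabla\cdot J_2=A\wedge\nabla S+\nabla\cdot q' .
\end{equation}
Given $A$, choose $q'$ as the minimizer in \eqref{eq:Hminus} for $g=A\wedge\nabla S$. Then $\|q'\|_1\le\|g\|\lesssim\|A\|$, so $\|\nabla v\|\lesssim\|A\|_1$. The upper bound on $\rho_1$ follows.

Now let $h$ be uniformly Morse. As $h$ is bounded, every disc of some fixed radius contains a point where $|\nabla h|$ is small, and where $\nabla^2h$ is therefore uniformly invertible. Thus $\mO_\nu=\Rm^2$ for small $\nu$. Given an admissible current, write $J_1=A^\perp$, so that $A=-nv^\perp-a_1q^\perp$. Set $\tilde A=e-\Pi(nv^\perp)$. Then $\|A-\tilde A\|\lesssim\|q\|$. By Lemma \ref{lem:poinc} and \eqref{eq:divJ2},
\[
 \|\tilde A\|_1\lesssim\|\nabla v\|+\|q\|+\|\nabla\cdot J_2\|,\qquad \|\tilde A\wedge\nabla S\|_{-1}\lesssim\|q\|+\|\nabla\cdot J_2\| .
\]
Since $\eps\leq1$, this gives the lower bound on $\rho_1$.
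\end{proof}

The duality consists in using a pressure as a stream function, and conversely. The second operation divides by $\nabla S$, so it needs a preparation near the critical points.

\subsection{Critical points}

\begin{lemma}\label{lem:saddle}
Let $U=(-3,3)^2$. Let either $S=x^2+y^2$ and $Z=y\partial_x-x\partial_y$, or $S=xy$ and $Z=x\partial_x-y\partial_y$. For $f\in H^2(U)$ set
\[
 E(f)^2=\eps\|\nabla f\|_{H^1(U)}^2+\eps^{-1}\|Zf\|^2_{H^{-1}(U)} .
\]
There are $\tilde f$ and $T$ such that $\tilde f-f$ is supported in $[-2,2]^2$, such that $\nabla\tilde f=T\nabla S$ on a fixed neighborhood $V$ of the origin, and such that
\[
 E(\tilde f)+\eps^{1/2}\|\tilde f-f\|_{H^2(U)}+\eps^{1/2}\|T\|_{H^1(V)}\lesssim E(f).
\]
Both $\tilde f-f$ and $T$ depend linearly on $\nabla f$.
\end{lemma}
\begin{proof}
We may assume that $f$ has mean zero. For $S=x^2+y^2$, take $T=0$ and $\tilde f=\chi(S)f$, where $\chi$ vanishes near $0$ and equals $1$ on $[1,\infty)$. Then $Z\tilde f=\chi(S)Zf$, and the claim follows.

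Let $S=xy$, and put $\delta=\eps^{1/3}$ and $E=E(f)$. We shall replace $f$ near the origin by a function that is constant along level lines. Let $\chi=\chi_0(x)\chi_0(y)$, where $\chi_0$ is smooth and even, equals $1$ on $[-1,1]$, and is supported in $(-2,2)$. In the region $|S|<1$, the function $Z\chi$ is supported in the four arms $1<\pm x<2$ and $1<\pm y<2$. Number them counterclockwise by $j\in\Zm/4\Zm$, starting with $x>0$. In the quadrant between arms $j$ and $j+1$, the level $t=xy$ ranges over $I_j=(-1)^j(0,1)$.

Let $f_j(t)$ be the average of $f$ along $\{S=t\}$ in arm $j$, with weight $-\chi_0'(|x|)\,d|x|$ or $-\chi_0'(|y|)\,d|y|$. Then $\|f_j\|_{H^2(-1,1)}\lesssim\delta^{-3/2}E$. On arm $0$, in the coordinates $(x,t)$, we have $Z=x\partial_x$, and the other arms are similar. Integrating a test function along the level lines gives
\begin{equation}\label{eq:arm}
 \|f-f_j(S)\|_{H^{-1}(\text{arm }j)}\lesssim\|Zf\|_{H^{-1}(U)}\le\delta^{3/2}E .
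\end{equation}

Let $g_j=f_j-f_{j+1}$ on $I_j$. Take functions $\omega_j\in H^1(I_j)$ that have a common value at $0$ and vanish at the other endpoint. Let $\omega$ equal $\omega_j(S)$ in quadrant $j$, and $0$ where $|S|\geq1$. Then $\chi\omega\in H^1_0(U)$ and $Z\omega=0$. Testing $Zf$ against $\chi\omega$ gives
\begin{equation}\label{eq:kirch}
 \Big|\sum_j(-1)^j\int_{I_j}g_j\omega_j\Big|\lesssim\delta^{3/2}E\sum_j\|\omega_j\|_{H^1}.
\end{equation}
We draw two conclusions.

First, test a single $g_j$ against bumps of width $\delta$ and height $\delta^{-1}$ supported in $I_j\cap(-\delta,\delta)$. On this interval $g_j$ is within $O(E)$ of its affine Taylor polynomial. Hence
\begin{equation}\label{eq:jets}
 |g_j(0)|+\delta|g_j'(0)|\lesssim E .
\end{equation}

Second, fix $\omega^*\in C_c^\infty(-1,1)$ with $\omega^*(0)=1$, and put $m_j=\int_{I_j}g_j\omega^*$. Let $\mathsf d$ be the Dirac mass at $0$. Apply \eqref{eq:kirch} with all $\omega_j=\omega^*$, and then to $\omega-\omega(0)\omega^*$ on a single $I_j$, for $\omega\in H_0^1(-1,1)$. We obtain
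\begin{equation}\label{eq:mass}
 \Big|\sum_j(-1)^jm_j\Big|+\|g_j\one_{I_j}-m_j\mathsf d\|_{H^{-1}(-1,1)}\lesssim\delta^{3/2}E .
\end{equation}
Testing against $\omega^*(t/\delta)$ and using \eqref{eq:jets} shows that $|m_j|\lesssim\delta E$. Set $\mu_0=0$ and $\mu_j=-m_{j-1}-\mu_{j-1}$ for $j=1,2,3$. Then $|\mu_j|\lesssim\delta E$, and by \eqref{eq:mass}
\begin{equation}\label{eq:balance}
 |m_{j-1}+\mu_{j-1}+\mu_j|\lesssim\delta^{3/2}E\qquad\text{for all }j\in\Zm/4\Zm.
\end{equation}

Choose $k_j$ on $I_j$ so that $f_j+k_j$ has the same value and slope at $0$ as $f_0$, and so that $\int_{I_j}k_j=\mu_j$. By \eqref{eq:jets}, we can take a combination of three fixed smooth functions of $|t|/\delta$, supported in $|t|<\delta$, with coefficients $O(E)$. Then
\begin{equation}\label{eq:kj}
 \|k_j\|_{H^2(I_j)}\lesssim\delta^{-3/2}E,\qquad\|k_j\one_{I_j}-\mu_j\mathsf d\|_{H^{-1}(-1,1)}\lesssim\delta^{3/2}E .
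\end{equation}

In quadrant $j$, set $\Phi=(f_j+k_j)(S)$ and $T=(f_j+k_j)'(S)$. Both are continuous across the axes, and $\nabla\Phi=T\nabla S$. By the coarea formula, $\|T\|_{H^1}+\|\Phi\|_{H^2}\lesssim\delta^{-3/2}E$ on $U\cap\{|S|<1\}$. On arm $j$, the difference $\Phi-f_j(S)$ is the function of $t$ given by
\[
 k_j\one_{I_j}+(g_{j-1}+k_{j-1})\one_{I_{j-1}}.
\]
By \eqref{eq:mass}, \eqref{eq:balance} and \eqref{eq:kj}, its $H^{-1}$ norm is $O(\delta^{3/2}E)$.

Finally, let $\tilde f=f+\chi\chi_1(S)(\Phi-f)$, where $\chi_1\in C_c^\infty(-1,1)$ equals $1$ near $0$. Then
\[
 Z\tilde f=(1-\chi\chi_1)Zf+\chi_1(Z\chi)(\Phi-f),
\]
and \eqref{eq:arm} completes the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
(i) Given $(B,T)$ with $\aver B=e$, let $A=e+\Pi(T\nabla S)$. Then
\[
 \|A\|_1\lesssim\|T\|_1+\|B-T\nabla S\|_{-1},\qquad A-T\nabla S=(I-\Pi)(B-T\nabla S).
\]
Since $A\wedge\nabla S=(A-T\nabla S)\wedge\nabla S$, we get $N(A)\lesssim N'(B,T)$. Thus $Q\lesssim Q'=Q/\det Q$, that is, $\det Q\lesssim1$. By Lemma \ref{lem:Q}, $\det\rho_1\lesssim\rho_*^2$.

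For general $\lambda$, the form $\rho_\lambda$ is at most the form $\rho_1$ computed with $\sigma_Q/\lambda^2$ in place of $\sigma_Q$. In the periodic case, $g=A\wedge\nabla S$ has mean zero. We may then take $q'=-\nabla\Delta^{-1}g$ in \eqref{eq:divJ2}, which obeys the same bounds and makes $\nabla\cdot J_2=0$.

(ii) By \eqref{eq:nondeg}, $S$ is uniformly Morse. Its critical points have disjoint Morse charts of uniform size, with uniform $C^2$ bounds, and these can be chosen in a stationary way. Away from fixed neighborhoods of the critical points, $|\nabla S|\gtrsim1$.

Given $A$ with mean $e$, write $A=\nabla f$ in each chart. There $A\wedge\nabla S$ equals $Zf$ times a Lipschitz factor bounded away from zero. Replace $f$ by the function $\tilde f$ of Lemma \ref{lem:saddle}. This changes $A$ by the gradient of a stationary function, so the new field $B$ is curl-free with mean $e$. Because the charts are disjoint, \eqref{eq:Hminus} allows us to sum the local estimates, and $N(B)\lesssim N(A)$.

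Let $\chi$ be a cutoff equal to $1$ near the critical points and supported where $B=T_{\rm loc}\nabla S$, with $T_{\rm loc}$ given by Lemma \ref{lem:saddle}. Put
\[
 T=\chi T_{\rm loc}+(1-\chi)\frac{B\cdot\nabla S}{|\nabla S|^2},\qquad\text{so that}\qquad B-T\nabla S=-(1-\chi)\frac{B\wedge\nabla S}{|\nabla S|^2}\,\nabla^\perp S .
\]
Then $N'(B,T)\lesssim N(A)$. Thus $Q'\lesssim Q$, that is, $\det Q\gtrsim1$. We conclude by Lemma \ref{lem:Q} and the inequality $\rho_\lambda\ge\rho_1$.
\end{proof}

\section{Channel flows and periodic media}\label{sec:chan}

We return to the setting of Section \ref{sec:var}, without cooling and with $n$ allowed to change sign. For small $\delta>0$, let
\[
 \Gamma=\{|h|\le2\delta\},\qquad\Gamma'=\{\delta<|h|\le2\delta\}.
\]
For every unit disc $B$,
\begin{equation}\label{eq:coarea}
 \int_{B\cap\Gamma}|\nabla h|^2\lesssim\delta .
\end{equation}
To see this, let $h_\delta$ be the truncation of $h$ at $\pm2\delta$, and integrate $\chi\nabla h\cdot\nabla h_\delta$ by parts for a cutoff $\chi$.

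\subsection{Trial currents and potentials}

\begin{definition}
A \emph{channel coordinate} in the direction $e$, $|e|=1$, is a pair $(\theta,\Theta)$ with the following properties. The function $\theta$ is $C^2$ near $\Gamma$. The function $\Theta$ is locally constant on $\{|h|>\delta\}$. The fields $(\theta-e\cdot x)\one_\Gamma$ and $(\Theta-e\cdot x)\one_{|h|>\delta}$ are stationary and square integrable. We set
\[
 M=\Em\sup_{B(0,1)\cap\Gamma'}|\theta-\Theta|^2,\qquad D=\delta^{-1}\aver{(|\nabla\theta|^2+|\nabla^2\theta|^2)\one_\Gamma},
\]
and define the \emph{cost} of the coordinate as
\begin{equation}\label{eq:cost}
 \eps\delta^{-3}M+(\eps\delta^{-1}+\eps^{-1}\delta^3)D .
\end{equation}
The coordinate is \emph{regular} if $\Gamma\cap\operatorname{supp}\nabla\theta\subset\mO_\nu\cap\{|\nabla h|\ge\nu\}$, with $\nu>0$ independent of $\delta$.
\end{definition}

The same coordinate bounds $\bar\fa$ from both sides. Let
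\[
 |c|_\delta^2=|cu_0^T|^2+\delta^{-2}|cw_0^T|^2 .
\]

\begin{proposition}\label{prop:chan}
Let $\delta$ be small. Suppose that there are channel coordinates of cost at most $W$ in two orthogonal directions. Then $(c,\bar\fa c)\lesssim\rho_*W|c|_\delta^2$. If they are regular, then also $(c,\bar\fa c)\gtrsim\rho_*W^{-1}|c|_\delta^2$.
\end{proposition}

\begin{proof}
\emph{Currents.} Let $k=b_0$ or $k=\delta a_0$. We claim that there is a profile
\[
 F(t)=\int_0^tm(t')b(t')\,dt',\qquad m(t)=\delta^{-1}\tilde m(t/\delta),\qquad F(\pm2\delta)=k,
\]
with $\tilde m$ smooth, supported in $1<|y|<2$, and bounded in $C^1$ uniformly in $\delta$. Multiply the last condition by $u_0^T$ and by $\delta^{-1}w_0^T$. On each of the intervals $1<\pm y<2$, it prescribes the integrals of $\tilde m$ against
\[
 b(\delta y)u_0^T\to1\qquad\text{and}\qquad\delta^{-1}b(\delta y)w_0^T\to(b_0'w_0^T)\,y ,
\]
and the prescribed values are $0$ or $\pm1$. By \eqref{eq:nondeg}, $b_0'w_0^T\neq0$. So the system is uniformly invertible on a fixed two-dimensional space of bump functions, which proves the claim.

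The profile $F$ vanishes for $|t|\le\delta$ and equals $k$ for $|t|\ge2\delta$. Since $b(t')w(t)^T=O(|t-t'|)$, we also have $|(k-F(t))w(t)^T|\lesssim\delta$. Define
\[
 f=\theta\,(k-F(h))+\Theta F(h),\qquad J=\nabla^\perp f .
\]
Then $f-(e\cdot x)k$ is stationary and square integrable. So $J$ is stationary and divergence-free, with mean $e^\perp k$. Its components are
\[
 q=\nabla^\perp\theta\,(k-F(h))w^T,\qquad v=\nabla^\perp\theta\,(k-F(h))u^T+(\Theta-\theta)m(h)\nabla^\perp h .
\]
Hence $|q|\lesssim\delta|\nabla\theta|\one_\Gamma$ and
\[
 |\nabla v|\lesssim\delta^{-1}(|\nabla\theta|+|\nabla^2\theta|)\one_\Gamma+|\Theta-\theta|(\delta^{-2}|\nabla h|+\delta^{-1})\one_{\Gamma'} .
\]
By \eqref{eq:coarea}, $\|q\|^2\lesssim\delta^3D$ and $\|\nabla v\|^2\lesssim\delta^{-1}D+\delta^{-3}M$. Thus $\mE(J)\lesssim W$. The four tensors $e^\perp k$ form an orthonormal basis for $|\cdot|_\delta$, and the upper bound follows by linearity.

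\emph{Potentials.} Now let $k=u_0$ or $k=\delta^{-1}w_0$. We take
\[
 G(t)=\int_0^tm(t')w(t')\,dt',\qquad m(t)=\delta^{-2}\tilde m(t/\delta),\qquad X(t)=\int_0^t(k-G(t'))b(t')^T\,dt',
\]
and impose $G(\pm2\delta)=k$ and $X(\pm2\delta)=0$. Multiply the first condition by $\delta a_0^T$ and by $b_0^T$, and apply Fubini's theorem to the second. The conditions then prescribe the integrals of $\tilde m$ against
\[
 w(\delta y)a_0^T,\qquad\delta^{-1}w(\delta y)b_0^T,\qquad\delta^{-2}\int_0^{\delta y}w(\delta y)b(t)^T\,dt ,
\]
and the prescribed values are again $0$ or $\pm1$. These three functions converge to $1$, $(w_0'b_0^T)y$ and $(w_0'b_0^T)y^2/2$, where $w_0'b_0^T=-b_0'w_0^T\ne0$. So $\tilde m$ can be chosen as before. We have $|G|\lesssim\delta^{-1}$, $|X'|\lesssim1$ and $|X|\lesssim\delta$, and $X$ is supported in $(-2\delta,2\delta)$.

Define $\psi=\theta\,(k-G(h))+\Theta G(h)$. Then $\aver{\nabla\psi}=ek$, and
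\[
 \nabla\psi=\nabla\theta\,(k-G(h))+(\Theta-\theta)m(h)\nabla h\,w .
\]
Therefore
\[
 \|\nabla\psi\|^2\lesssim\delta^{-1}D+\delta^{-3}M,\qquad(\nabla\psi)b^T=X'(h)\nabla\theta .
\]
For any current admissible in \eqref{eq:abar},
\[
 e\cdot ck^T=\aver{(\nabla\psi,J)}=\aver{(\nabla\psi)a^T\cdot q}+\aver{X'(h)\nabla\theta\cdot v}.
\]
On $\Gamma\cap\operatorname{supp}\nabla\theta$, the field $\xi=\nabla h/|\nabla h|^2$ is bounded in $C^1$, and $X'(h)=\xi\cdot\nabla[X(h)]$. Integration by parts and Lemma \ref{lem:poinc} give
\[
 |\aver{X'(h)\nabla\theta\cdot v}|=\big|\aver{X(h)\,\nabla\cdot(\xi\,\nabla\theta\cdot v)}\big|\lesssim(\delta^3D)^{1/2}(\|\nabla v\|+\|q\|).
\]
Altogether $|e\cdot ck^T|^2\lesssim W\mE(J)$. Summing over the two directions and the two values of $k$ gives the lower bound.
\end{proof}

The simplest choice is $\theta=e\cdot x$, with $\Theta$ equal to the mean of $e\cdot x$ on each component of $\{|h|>\delta\}$. It already rules out \eqref{eq:HPS} for every medium of Section \ref{sec:var} that has the correlation-length exponent $4/3$ assumed in \cite{HPS}. To be precise, suppose that $\Pm(|h(0)|\le2\delta)\lesssim\delta$, and that the largest diameter of a component meeting the unit disc has second moment $O(\delta^{-8/3})$. Then $D\lesssim1$ and $M\lesssim\delta^{-8/3}$. For fixed $n_0\ne0$, the choice $\delta=\eps^{3/13}$ gives $\rho\lesssim\rho_*\eps^{-4/13}$.

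\subsection{Cellular periodic media}

\begin{theorem}\label{thm:per}
Let $h$ be periodic, with finitely many critical points in a period cell. Suppose that all components of $\{h\neq0\}$ are bounded. Then for small $\eps$,
\[
 (c,\bar\fa c)\asymp\rho_*|c|_\delta^2,\qquad\delta=\eps^{1/3}.
\]
\end{theorem}
\begin{proof}
Each component contains a critical point, so there are finitely many of them up to translation. Let $\Theta$ be the mean of $e\cdot x$ on each component. Let $\theta$ be a smooth periodic perturbation of $e\cdot x$ that is constant near each critical point. No direction leaves $h$ invariant, so $\mO_\nu=\Rm^2$ for small $\nu$, and the coordinate is regular. Clearly $M\lesssim1$, and $D\lesssim1$ by \eqref{eq:coarea}. The cost \eqref{eq:cost} is bounded for $\delta=\eps^{1/3}$, and Proposition \ref{prop:chan} applies.
\end{proof}

This covers the square potential $h=\cos x_1\cos x_2$ simulated in \cite{HPS}.

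\section{Random media and percolation}\label{sec:rand}

Let $(\omega_z)$ be independent, identically distributed and bounded random variables, indexed by the sites of the triangular lattice with unit spacing. We assume that their median is $0$, and that their density is bounded, and bounded below near $0$. Set
\begin{equation}\label{eq:model}
 h(x)=\sum_z\omega_z\varphi(x-z).
\end{equation}
Here $\varphi\ge0$ is smooth, its lattice translates sum to $1$, and it vanishes outside the open hexagon formed by the six triangles at the origin. We also assume that the derivative of $\varphi$ along a lattice edge is non-zero wherever $0<\varphi<1$. An example is the random hexagonal checkerboard, smoothed by a radial mollifier that is positive on a small disc and zero outside it. No Morse condition is needed.

\begin{theorem}\label{thm:random}
For the medium \eqref{eq:model} and small $\eps$,
\[
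 (c,\bar\fa c)\asymp\rho_*\big(|cu_0^T|^2+\delta^{-2}|cw_0^T|^2\big),\qquad\delta=\eps^{3/16}.
\]
\end{theorem}

We shall build a regular channel coordinate with $M\lesssim L$ and $D\lesssim1/L$, where $L=\delta^{-7/3}$ is the length of a channel. The main point is that almost every route through $\Gamma$ is long. The many saddles with levels in $[-2\delta,2\delta]$ do not provide significant shortcuts.

\subsection{The channel graph}
We use lattice coordinates, and write $\Lambda_j(z)=z+[-j,j]^2$ and $\Lambda_j=\Lambda_j(0)$. Distances between sites refer to the corresponding norm. A site is \emph{positive} or \emph{negative} according to the sign of $\omega_z$. It is \emph{high} if $\omega_z>2\delta$, and \emph{low} if $\omega_z<-2\delta$.

For $t\geq0$, let $\mG_t$ be the graph whose vertices are the lattice triangles. Two triangles with a common edge are joined, unless both ends of that edge have $\omega>t$ or both have $\omega<-t$. The paths of $\mG_0$ are the interfaces of critical site percolation. The \emph{channel graph} is $\mG=\mG_{2\delta}$.

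An edge $zz'$ is a \emph{gate} if $\omega_z\ge\nu_0$, $\omega_{z'}\le-\nu_0$, and $\int_{B(z,2)}|e\cdot\nabla h|^2\ge\nu_0$ for all unit vectors $e$. The determinant of $\int_{B(z,2)}\nabla h\otimes\nabla h$ is a polynomial in finitely many of the $\omega$'s. It is non-zero when $h=\varphi(\cdot-z)$, hence non-zero almost surely. We may therefore fix $\nu_0>0$ so that, given all the signs, each edge with ends of opposite signs is a gate with probability at least $1/2$. Edges that are more than a fixed distance apart are conditionally independent.

For $|t|\le2\delta$, the sites with $\omega>t$ form a Bernoulli percolation with parameter $\frac12+O(\delta)$. We use the Russo--Seymour--Welsh (RSW) estimates, arm separation and the generalized FKG inequality \cite[Sections 2 and 4]{nolin}, together with the following facts.
\begin{enumerate}
\item[(P1)] There is $\beta_0>0$ with the following property. Let $|t|\le2\delta$, $1\le i\le j\le\beta_0\delta^{-4/3}$ and $k\in\{2,3,4\}$. The probability that $\Lambda_j\setminus\Lambda_i$ is crossed by $k$ disjoint arms of alternating colors is $\asymp(i/j)^{(k^2-1)/12}$. For $k=3$, two of the arms have one color and the third has the other.
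\item[(P2)] At $t=0$, the probability of two arms of opposite colors in a half-plane, from a boundary edge to distance $j$, is $O(1/j)$.
\item[(P3)] Let $\beta>0$ be fixed and $r=\lfloor\beta\delta^{-4/3}\rfloor$. The probability that a path in $\{\omega>\delta\}$ or in $\{\omega<-\delta\}$ joins $\partial\Lambda_r$ to $\partial\Lambda_{Nr}$ is at most $Ce^{-N/C}$, with $C$ independent of $\delta$.
\end{enumerate}
The exponents in (P1) are from \cite{SW}, and the estimates up to constants at $t=0$ are from \cite[Section 1.1]{DGLZ}. The rest of (P1), and (P3), follow from quasi-multiplicativity, Kesten's stability theorem and scaling relation, and exponential decay beyond the correlation length \cite[Sections 4, 6.1, 7.3 and 7.4]{nolin}. For (P2) see \cite[Section 5.2]{nolin}.

We also need the standard count of pivotal sites, including those near a boundary. Let $U$ be a lattice parallelogram, or an annulus $\Lambda_j\setminus\Lambda_i$ with $j\ge4i$. Consider the clusters in $U$ of one color, at a level $|t|\le2\delta$. Let $l\leq\beta_0\delta^{-4/3}$ be at most the width of $U$. We call $z$ an \emph{$l$-cut} if deleting it from its cluster leaves either two pieces of diameter at least $l$, or one such piece that misses a side of $U$ touched by the cluster.

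Let $4l_z$ be the smaller of $l$ and the distance from $z$ to the corners of $U$, so that $\Lambda_{l_z}(z)$ meets at most one side. We round $l_z$ up to $1$ if necessary. Put $d=\min(l_z,1+\operatorname{dist}(z,\partial U))$. An $l$-cut has four alternating arms to distance $d$, and three alternating arms from distance $2d$ to $l_z$. The latter are either two pieces with an arm of the other color between them, or one piece separated from the side by two such arms. This arm event depends only on $\Lambda_{l_z}(z)\setminus\{z\}$. By (P1), its probability is at most a constant times
\[
 \varpi_l(z)=d^{-5/4}(d/l_z)^{2/3}.
\]
Consider the sites in a box of size $l$ for which $l_z$ is of order $k$. There are $O(k^2)$ of them, with $O(k)$ at each distance from $\partial U$, so they contribute $O(k^{3/4})$ in total. Summing over dyadic $k$ gives
\begin{equation}\label{eq:piv}
 \sum_{z\in U\cap\Lambda_l(y)}\varpi_l(z)\lesssim l^{3/4}\qquad\text{for every }y.
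\end{equation}

From now on $r=\lfloor\beta\delta^{-4/3}\rfloor$, where $\beta$ is a small constant and $\delta\to0$. Let $E_t(i,j)$ be the event that $\Lambda_j\setminus\Lambda_i$ is crossed by a path in $\{\omega>-t\}$ and by a path in $\{\omega<t\}$. The next lemma is a variant of near-critical stability \cite{kesten,GPS}. We give a proof because these two paths may share sites.

\begin{lemma}\label{lem:stab}
The following hold for all small $\beta$, with constants independent of $\beta$.
\begin{enumerate}
\item[(a)] $\Pm(E_{2\delta}(i,j))\lesssim(i/j)^{1/4}$ for $1\le i\le j\le r$.
\item[(b)] Fix an edge and $j\le r$. The probability that its ends are joined to distance $j$ by a positive and a negative path, but not by a high and a low path, is $O(\delta j^{1/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $K(t)\geq1$ be the maximum of $(j/i)^{1/4}\Pm(E_t(i,j))$ over $1\le i\le j\le r$. By (P1), $K(0)\lesssim1$. Pairs with $j<4i$ give a bounded ratio, so assume $j\ge4i$.

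Suppose that $E_t(i,j)$ holds and $E_0(i,j)$ does not. The event then appears at a level $t'=|\omega_z|\leq t$, at which the site $z$ is pivotal for one of the two crossings. This site is a $|z|/4$-cut. Moreover $E_{t'}(i,|z|/2)$ and $E_{t'}(2|z|,j)$ hold, where we omit a condition if its annulus is empty. Given $\omega_z$, these two events and the arm event at $z$ are independent. Their joint probability is thus $\lesssim K(t')^2(i/j)^{1/4}\varpi_{|z|/4}(z)$.

Sum over $z$, applying \eqref{eq:piv} on each dyadic scale, and integrate against the bounded density of $\omega_z$. We get
\[
 K(t)\le C+Cr^{3/4}\int_0^tK(t')^2\,dt' .
\]
Since $\delta r^{3/4}\le\beta^{3/4}$, it follows that $K(2\delta)\le2C$ when $\beta$ is small.

(b) Place the edge at the origin and raise the level from $0$ to $2\delta$. One of the two connections is lost when some site $z$ is deleted, at the level $|\omega_z|$. This site is a $|z|/4$-cut of the box of radius $j$, unless $|z|$ is bounded. The critical two-arm events hold inside $\Lambda_{|z|/2}$ and outside $\Lambda_{2|z|}$. The same sum gives the bound $C\delta j^{-1/4}j^{3/4}$.
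\end{proof}

\subsection{Length of the channels}
Let $R=[0,4r]\times[0,r]$. A \emph{crossing} is a path of triangles in $R$ that enters through the bottom side and leaves through the top side. The next two lemmas also hold with the two coordinates exchanged.

\begin{lemma}\label{lem:interface}
For every $\mathsf p>0$ there is $\beta_1>0$ such that, for large $r$, with probability at least $1-\mathsf p$ every crossing in $\mG_0$ passes through at least $\beta_1r^{7/4}$ gates.
\end{lemma}
\begin{proof}
Explore the interface that starts upwards from a given bottom edge, and stop if it returns to row $0$. Say that its left side is positive. By (P2), it reaches row $\lceil r/2\rceil$ with probability $O(1/r)$. Fix an integer $N$, let $l=\lfloor r/(4N)\rfloor$, and consider the rows $y=\lceil r/2\rceil+il$ for $0\le i<N$.

Condition on the exploration up to the moment when it first arrives at an edge of row $y$. Call this edge the tip, and place it at $(0,y)$. The sites above row $y$ are unexplored. The explored curve divides the rows $0,\dots,y$ into a left part and a right part. The explored sites are positive on the left and negative on the right.

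Let $V$ be the box of radius $l/8$ centered at $(0,y+l/2)$. Take a corridor of width $l/16$ that starts at the left side of $V$ and goes left to column $-l$. It then goes down to row $y-l$, right to column $l$, and up to row $y$. Declare all sites of the right part to be positive. By RSW, the corridor then has a lengthwise positive crossing with conditional probability $\gtrsim1$. This crossing enters the rows $0,\dots,y$ in the left part and ends in the right part. Just before it first visits the right part, it meets an explored positive site. So it provides a true positive connection to the positive end of the tip.

The mirror corridor gives a negative connection in the same way. The first event is increasing and the second is decreasing, and they depend on disjoint sets of sites.

Let $Y$ be the number of edges in the central half of $V$ whose two ends are joined to the two ends of the tip, by a positive and a negative path in the rows $0,\dots,y+l-1$. By arm separation, the generalized FKG inequality and the construction above, each edge is counted with conditional probability $\gtrsim l^{-1/4}$. By (P1), two edges at distance $d$ are both counted with conditional probability $\lesssim d^{-1/2}(d/l)^{1/4}$. The first two conditional moments of $Y$ are therefore $\gtrsim l^{7/4}$ and $\lesssim l^{7/2}$. By the Paley--Zygmund inequality, $Y\ge\beta'l^{7/4}$ with conditional probability at least $\beta'$, for an absolute constant $\beta'>0$.

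Each counted edge, together with the tip and the two paths, forms a circuit. An interface can cross this circuit only at that edge or at the tip. The exploration started outside the circuit and has not yet crossed it, so it enters at the tip. It must leave through the counted edge before it reaches row $y+l$.

Applying this at the $N$ rows, we find that the interface reaches the top in fewer than $\beta'l^{7/4}$ steps with probability $O(r^{-1}(1-\beta')^N)$. Sum over the $4r$ starting edges, and choose $N$ so that the total is at most $\mathsf p/2$.

Finally, condition on all the signs. An interface with at least $\beta'l^{7/4}$ edges has $\gtrsim l^{7/4}$ gates, except with probability $\exp(-l^{7/4}/C)$. There are at most $4r$ crossing interfaces, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:long}
For every $\mathsf p>0$ there are $\beta,\beta_1>0$ such that, for small $\delta$, with probability at least $1-\mathsf p$ every crossing in $\mG$ passes through at least $\beta_1r^{7/4}$ gates.
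\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:interface} with $\mathsf p/3$, and call its constant $2\beta_1$. Let $l=\lfloor\beta_2r\rfloor$, with $\beta_2$ small. \emph{Mark} a gate of $R$ if it is farther than $l$ from $\partial R$ and its ends are joined to distance $l$ by a high and a low path. For $0\le t\le2\delta$, let $X_t$ be the least number of marked gates on a crossing in $\mG_t$. We set $X_t=\infty$ if there is no crossing.

An edge on a crossing interface has two arms to distance $r/3$. By (P1) and Lemma \ref{lem:stab}(b), the expected number of unmarked gates on crossing interfaces is
\[
 \lesssim rl\,r^{-1/4}+r^2\delta l^{1/2}\lesssim(\beta_2+\beta^{3/4})r^{7/4}.
\]
If $\beta_2$ and $\beta$ are small, Markov's inequality gives $X_0\ge\beta_1r^{7/4}$ with probability at least $1-2\mathsf p/3$.

By planar duality, $X_t$ is the capacity of a minimal cut between the left and right sides of $R$. Edges inside a cluster of $\{\omega>t\}$ or of $\{\omega<-t\}$ have infinite capacity, marked gates have capacity one, and all other edges have capacity zero. So $X_t$ is determined by three pieces of data: which ends of marked gates lie in a common cluster, which of these clusters touch the left or the right side, and whether some cluster touches both sides.

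All the clusters involved have diameter at least $l$, for every $t\le2\delta$. As $t$ increases, sites are deleted one at a time, and the data can change only when an $l$-cut is deleted. By \eqref{eq:piv},
\[
 \Pm(X_{2\delta}\ne X_0)\lesssim\delta(r/l)^2l^{3/4}\lesssim\beta^{3/4}\beta_2^{-5/4}.
\]
Having fixed $\beta_2$, we choose $\beta$ so that this is at most $\mathsf p/3$.
\end{proof}

\subsection{Construction of the channel coordinate}

\begin{proof}[Proof of Theorem \ref{thm:random}]
\emph{Step 1: large distances.} Call $z\in r\Zm^2$ \emph{bad} if some path of $\mG$ goes from $\Lambda_r(z)$ to $\partial\Lambda_{2r}(z)$ through fewer than $\beta_1r^{7/4}$ gates. Such a path crosses one of four copies of $R$. So $z$ is bad with probability at most $4\mathsf p$, and these events have a bounded range of dependence in $r\Zm^2$.

Let $N\ge10$. A path from $\Lambda_r$ to $\partial\Lambda_{Nr}$ crosses the annuli around a self-avoiding chain of $\lceil N/2\rceil$ neighboring points of $r\Zm^2$, starting at $0$. Each gate lies in a bounded number of these annuli. The probability that some such chain is at least half bad is at most $C^N(4\mathsf p)^{N/C}$. We fix $\mathsf p$ so that this is at most $e^{-N}$, and then fix $\beta$ and $\beta_1$ by Lemma \ref{lem:long}.

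Call the clusters of $\{\omega>\delta\}$ and of $\{\omega<-\delta\}$ the \emph{$\delta$-clusters}. Let $Y\geq10$ be the least integer such that the following two properties hold for every $N\ge Y$:
\begin{itemize}
\item every path of $\mG$ from $\partial\Lambda_r$ to $\partial\Lambda_{Nr}$ passes through at least $Nr^{7/4}/C$ gates;
\item no $\delta$-cluster joins $\partial\Lambda_r$ to $\partial\Lambda_{Nr}$.
\end{itemize}
For a suitable $C$, the bound above and (P3) give $\Em Y^2\lesssim1$. Both properties can be tested on paths that stay outside the interior of $\Lambda_r$. Hence $Y$ is independent of the sites in $\Lambda_{r/2}$.

\emph{Step 2: the coordinate on the lattice.} Let $x_\Delta$ be the center of the triangle $\Delta$. Let $d(\Delta,\Delta')\in[0,\infty]$ be the least number of gates on a path of $\mG$ from $\Delta$ to $\Delta'$. For a large constant $K$, define
\[
 \theta(\Delta)=\inf_{\Delta'}\big\{e\cdot x_{\Delta'}+Kr^{-3/4}d(\Delta,\Delta')\big\}.
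\]
Let $\Delta\subset\Lambda_{10}$. If $\Delta'$ lies outside $\Lambda_{(Y+1)r}$, then $Kr^{-3/4}d(\Delta,\Delta')\ge|x_\Delta-x_{\Delta'}|$ by Step 1. Such a triangle does no better than $\Delta'=\Delta$ in the infimum. Hence
\[
 |\theta(\Delta)-e\cdot x_\Delta|\lesssim Yr .
\]
Across a gate, $\theta$ changes by at most $Kr^{-3/4}$. Across the other edges of $\mG$ it does not change.

On each $\delta$-cluster, let $\Theta$ be the mean of $e\cdot z$ over the cluster. For the clusters meeting $\Lambda_{10}$, we have $|\Theta|\lesssim Yr$.

We now remove the contribution of the finite components of $\mG$. Call a triangle \emph{enclosed} if it lies inside a circuit of high sites or a circuit of low sites. By (P3), each triangle lies inside finitely many such circuits. If two of them have overlapping interiors and are not nested, they meet. They are then of the same type, and a circuit in their union surrounds both. So the enclosed triangles are partitioned by the interiors of maximal circuits. No edge of $\mG$ leaves such an interior.

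Each maximal circuit lies in one $\delta$-cluster. Give the value of $\Theta$ on that cluster to $\theta$ on all the triangles inside the circuit, and to $\Theta$ on all the $\delta$-clusters strictly inside it. The bounds on the increments of $\theta$ are preserved. On an enclosed triangle, $\theta$ now equals the value of $\Theta$ at each of its vertices that belongs to a $\delta$-cluster. Nothing has changed on the other triangles or at their vertices.

The construction commutes with lattice translations, up to the additive constant $e\cdot z$. By (P3), the fields $\theta-e\cdot x$ and $\Theta-e\cdot x$ are square integrable.

\emph{Step 3: the coordinate in the plane.} At a point $x$, the function $h$ is a convex combination of the values at the sites with $\varphi(x-z)>0$, and these sites are mutually adjacent. If $h(x)>\delta$, those among them with $\omega_z>\delta$ belong to a single $\delta$-cluster. We let $\Theta(x)$ be the value on this cluster, and proceed likewise if $h(x)<-\delta$. Then $\Theta$ is locally constant on $\{|h|>\delta\}$.

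Put $\theta(x)=\theta(\Delta)$ for $x\in\Delta$. If $\Gamma$ meets a lattice edge, then the two adjacent triangles are joined in $\mG$. If $\Gamma$ contains a site, then the six triangles around it are joined by edges that are not gates. So, near $\Gamma$, the function $\theta$ jumps only across gates.

The ends of a gate satisfy $|h|\ge\nu_0$, so $\Gamma$ stays a fixed distance away from them. We may thus smooth the jump in a strip of small fixed width around the gate, without meeting other edges. By our assumption on $\varphi$, we have $|\nabla h|\gtrsim1$ on the part of $\Gamma$ in this strip. By the definition of a gate, the strip lies in $\mO_\nu$ for a small fixed $\nu$. So $(\theta,\Theta)$ is a regular channel coordinate.

\emph{Step 4: the cost.} On enclosed triangles, $\nabla\theta=0$ on $\Gamma$ and $\theta=\Theta$ on $\Gamma'$. If a triangle meeting $B(0,1)$ is not enclosed, then no high or low circuit surrounds $\Lambda_{10}$, and $E_{2\delta}(10,r/2)$ holds. By Lemma \ref{lem:stab}(a), this event has probability $O(r^{-1/4})$, and it is independent of $Y$. The part of $\Gamma$ in the strip around a gate has area $O(\delta)$. Therefore
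\[
 M\lesssim r^2\,\Em Y^2\,r^{-1/4}\lesssim\delta^{-7/3},\qquad D\lesssim(r^{-3/4})^2\,r^{-1/4}\lesssim\delta^{7/3}.
\]
The cost \eqref{eq:cost} is at most a constant times
\[
 \eps\delta^{-16/3}+\eps\delta^{4/3}+\eps^{-1}\delta^{16/3},
\]
which is bounded for $\delta=\eps^{3/16}$. Proposition \ref{prop:chan} completes the proof.
\end{proof}

\section{Transport coefficients}\label{sec:coef}

Let $\delta=\eps^{3/16}$ in the setting of Theorem \ref{thm:random}, and $\delta=\eps^{1/3}$ in that of Theorem \ref{thm:per}. Passing to the dual quadratic form gives \eqref{eq:main}, that is,
\begin{equation}\label{eq:inverse}
 (p,\bar\fa^{-1}p)\asymp\rho_*^{-1}\big(|pb_0^T|^2+\delta^2|pa_0^T|^2\big).
\end{equation}

\subsection{Dirac fluids}

\begin{corollary}
For the Dirac fluid and small $\eps$, uniformly for $\gamma_0$ in a compact interval,
\[
 \sigma\asymp\frac{n_0^2+\delta^2}{\rho_*},\qquad\kappa\asymp\frac{\delta^2}{\rho_*(n_0^2+\delta^2)},\qquad\mathcal L\asymp\frac{\delta^2}{(n_0^2+\delta^2)^2}.
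\]
If $n_0\ne0$, the thermopower satisfies $\sigma^{-1}\alpha=(s_0/n_0)I+O(\delta/n_0^2)$.
\end{corollary}
\begin{proof}
Let $p_1,p_2$ be the columns of $p$. The bound on $\sigma$ is \eqref{eq:inverse} with $p_2=0$. The Schur complement $\kappa$ is obtained by minimizing over $p_1$. The minimum of
\[
 |n_0p_1+s_0p_2|^2+\delta^2|\gamma_0p_2-p_1|^2
\]
is $\delta^2(s_0+\gamma_0n_0)^2|p_2|^2/(n_0^2+\delta^2)$, which gives the bounds on $\kappa$ and $\mathcal L$. The left side of \eqref{eq:inverse} is minimized at $p_1=-\sigma^{-1}\alpha p_2$. Hence $|(s_0-n_0\sigma^{-1}\alpha)p_2|^2\lesssim\rho_*\,p_2\cdot\kappa p_2$, and the last claim follows.
\end{proof}

In the random medium, the Lorenz ratio thus falls from $\eps^{-3/8}$ at neutrality to $\eps^{3/8}$ at finite density, and the peak has width $\eps^{3/16}$. At neutrality $\sigma\asymp\sigma_Q\eps^{-5/8}$, so the disorder raises the conductivity far above its intrinsic value. An enhancement of this sign was found at weak disorder in \cite{LLA}.

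\subsection{Galilean fluids}

For $a=(0,1)$ and $n>0$, the same computation gives
\[
 \rho\asymp\rho_*,\qquad\kappa\asymp\delta^2/\rho_*,\qquad\mathcal L\asymp\delta^2 .
\]
In a Fermi liquid at temperature $T_0$, one takes $\eta\propto T_0^{-2}$, an intrinsic thermal conductivity $\kappa_Q\propto T_0^{-1}$, and $s\propto T_0$ \cite{AKS,HPS}. We divide $J_2$ and $s$ by $T_0$, so that $b$ no longer depends on the temperature. Then $\sigma_Q=\kappa_Q/T_0^3$, which gives $\eps\propto T_0^{-3}$ and $\rho_*\propto T_0$. Whenever $\eps$ is small, the resistivity is therefore of order $T_0$, in the random media \eqref{eq:model} as well as in the cellular periodic ones. The fractal geometry of the channels shows up in the thermal conductivity.

\end{document}
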